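\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\lam}{\lambda}
\newcommand{\bK}{\mathbb K}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sp}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\M}{\mathsf M}
\newcommand{\E}{\mathsf E}
\newcommand{\Hb}{\mathsf H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The fundamental theorems for Hecke symmetries]{A short proof of the fundamental theorems of invariant theory for Hecke symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T20; Secondary 20C08, 16W22}
\keywords{Hecke symmetry, quantum hom-space, Hopf envelope, invariant theory}

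\begin{abstract}
Given Hecke operators $S,T$ and a Hecke symmetry $R$ on a space $V$, Phung Ho Hai determined the image and the kernel of the morphism $\mu^*:\M_{TS}\to\M_{TR}\ot\M_{RS}$, which is dual to the multiplication of quantum matrices. We give a simpler proof of his theorem. In each degree, $\mu^*$ is the representation of the Hecke algebra on $V^{\ot n}$, tensored on both sides with fixed modules. We also give short elementary proofs of the two substantial results quoted in the original argument: the description of the kernel of this representation, and the embedding of the matrix bialgebra into its Hopf envelope.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a finite dimensional vector space over a field of characteristic zero. The fundamental theorems of invariant theory for $GL(V)$ can be stated in two ways. The first concerns the functions of a pair of matrices $(A,B)$ that are unchanged by $(A,B)\mapsto(Ag^{-1},gB)$. They are the polynomials in the entries of $AB$, and the minors of order $\dim V+1$ generate the relations among these entries. The second concerns the representation of the symmetric group on $V^{\ot n}$. Its image is the commutant of $GL(V)$, and its kernel consists of the blocks whose diagrams have more than $\dim V$ rows.

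For the standard quantum general linear groups, the matrix statements are due to Goodearl, Lenagan and Rigal \cite{GL,GLR}. Hai \cite{H3} proved them for the quantum group $\Hb_R$ of an arbitrary Hecke symmetry $R$, acting on the quantum hom-spaces defined by $R$ and two arbitrary Hecke operators. This result, Theorem \ref{main} below, is our subject. Later proofs were given by Lehrer, Zhang and Zhang \cite{LZZ} and by Hong and Yacobi \cite{HY} for the standard quantum groups, and by Y.~Zhang \cite{Zh} for the standard quantum supergroups. We know of no other proof for an arbitrary $R$.

Hai's argument begins by realizing a quantum hom-space inside a tensor algebra, by means of projectors built from the eigenvalues of a symmetrizer. It then follows $\mu^*$ through these projectors. Two earlier theorems are quoted along the way. One says that the matrix bialgebra $\E_R$ embeds into $\Hb_R$; it is treated in \cite{H1} by a calculus of tangles and a passage to coends. The other says that the simple comodules of $\E_R$ are indexed by the partitions in a hook; it is derived in \cite{H2} from Edrei's analytic theorem on totally positive sequences. A separate lemma on Littlewood--Richardson coefficients is needed in \cite{H3} to find generators of the kernel.

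We regard a component of a quantum hom-space as a tensor product over the Hecke algebra $\HH_n$ (Section \ref{hom}). The map $\mu^*$ then becomes $1\ot\rho_n\ot1$, where $\rho_n:\HH_n\to\End V^{\ot n}$ is the representation given by $R$. Its image and kernel are read off by exactness (Section \ref{inv}), and generators of the kernel come from the branching rule. Sections \ref{hom} and \ref{inv} are the whole proof if one grants the two quoted theorems.

Since those theorems carry much of the weight, we prove them too. The hook theorem follows from column operations on one determinant (Section \ref{birank}). The embedding theorem follows from a form of Cramer's rule, obtained by contracting any relation of lowest degree in the kernels of the $\rho_n$ (Section \ref{emb}). This argument needs no quantum determinant and is the same for every birank. Our only inputs are textbook facts on Hecke algebras and determinants, and the usual presentation of $\Hb_R$ by generators and relations.

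Several of the ideas are borrowed. Hong and Yacobi \cite[Section 2]{HY} describe quantum hom-spaces as coinvariants of the braid group, and they relate the first fundamental theorem to Schur--Weyl duality in the standard case. Theirs is the work closest to Sections \ref{hom} and \ref{inv}. Lemma \ref{ideal} corresponds to classical results of De~Concini, Eisenbud and Procesi \cite{DEP} and of Whitehead \cite{Wh}. The computation in Section \ref{birank} is a special case of the factorization of hook Schur functions of Berele and Regev \cite{BR}, and Skryabin \cite{Sk} has already shown that rationality of the Poincar\'e series requires no analysis. In Section \ref{emb}, the contraction of an identity is in the spirit of Razmyslov's work on trace and Capelli identities \cite{Ra}, and the twisted derivation is the familiar one of a Nichols algebra (see \cite{An}). We have not found their use for the embedding theorem in the literature.

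\section{Preliminaries}

The ground field $\bK$ is algebraically closed of characteristic zero. The parameter $q\in\bK^\times$ is either $1$ or not a root of unity.

\subsection{Hecke Algebras}\label{hecke}
The algebra $\HH_n$ has generators $\tau_1,\dots,\tau_{n-1}$, subject to the braid relations and $(\tau_i+1)(\tau_i-q)=0$. It has the standard basis $\tau_w$, $w\in\Ss_n$. We embed $\HH_m\ot\HH_n$ into $\HH_{m+n}$ as usual and identify $\HH_m$ with $\HH_m\ot1$. The following facts are standard \cite{DJ,GP}.

\smallskip
(a) $\HH_n$ is a product of matrix algebras $e_\lam\HH_n$, $\lam\vdash n$, where the $e_\lam$ are central idempotents. Let $\Sp^\lam$ be the corresponding simple modules; each $\tau_i$ acts on $\Sp^{(n)}$ by $q$. Under induction, the classes of the $\Sp^\lam$ multiply like the Schur functions $s_\lam$. In particular, for $|\kappa|\le|\lam|$,
\[
e_\lam(e_\kappa\ot1)\ne0\iff\lam\supset\kappa\iff e_\lam(1\ot e_\kappa)\ne0 .
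\]

(b) The bases $\{\tau_w\}$ and $\{q^{-l(w)}\tau_{w^{-1}}\}$ are dual with respect to a symmetrizing form. Hence, for matrix units $e^\lam_{ij}$ and some scalars $c_\lam\neq0$,
\[
\sum_w q^{-l(w)}\tau_w\ot\tau_{w^{-1}}=\sum_\lam c_\lam\sum_{i,j}e^\lam_{ij}\ot e^\lam_{ji}.
\]

(c) The products $\tau_k\cdots\tau_n\tau_u$, with $u\in\Ss_n$ and $1\le k\le n+1$, run once through the standard basis of $\HH_{n+1}$. So do the products $\tau_u\tau_n\cdots\tau_k$. For $\beta=\tau_1\cdots\tau_n$, $\bar\beta=\tau_n\cdots\tau_1$ and $h\in\HH_n$ we have
\[
\beta(h\ot1)=(1\ot h)\beta,\qquad \bar\beta(1\ot h)=(h\ot1)\bar\beta .
\]

\subsection{Hecke Operators}
Let $V\neq0$ have basis $x_1,\dots,x_d$ and dual basis $\xi^1,\dots,\xi^d$, and write $V^n$ for $V^{\ot n}$. An operator $R$ on $V^2$ is a \emph{Hecke operator} if letting $\tau_i$ act by $R$ on the factors $i,i+1$ defines representations $\rho_n:\HH_n\to\End V^n$. We usually write $h$ for $\rho_n(h)$. Put $V_\lam=\Hom_{\HH_n}(\Sp^\lam,V^n)$. Then
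\begin{equation}\label{kerrho}
\Ker\rho_n=\bigoplus_{\lam\vdash n,\ V_\lam=0}e_\lam\HH_n .
\end{equation}
This kernel is non-zero for large $n$, because $n!>d^{2n}$.

A Hecke operator is a \emph{Hecke symmetry} if the map
\[
R^\#:V^*\ot V\to V\ot V^*,\qquad \xi\ot v\mapsto\sum_j(\xi\ot1)R(v\ot x_j)\ot\xi^j,
\]
is invertible.

\section{Quantum Hom-Spaces as Tensor Products}\label{hom}

\subsection{The Algebra $\M_{TS}$}
Let $S$ and $T$ be Hecke operators on $U$ and $W$. The algebra $\M=\M_{TS}$ is the quotient of the tensor algebra on $W^*\ot U$ by the quadratic relations
\[
\eta T\ot u=\eta\ot Su,\qquad \eta\in(W^2)^*,\ u\in U^2 .
\]
In terms of the matrix $M$ of generators, they read $TM_1M_2=M_1M_2S$. The $\tau_i$ generate $\HH_n$, so the component of degree $n$ is
\begin{equation}\label{tensor}
\M_n=(W^n)^*\ot_{\HH_n}U^n .
\end{equation}
Equivalently, $\M_n$ is the quotient of $X_n=\Hom(W^n,U^n)$ by the span of the commutators $hf-fh$, $h\in\HH_n$. Writing $[f]$ for the class of $f$, we have the two rules
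\[
[hf]=[fh],\qquad [f]\,[g]=[f\ot g].
\]
The central idempotents split $\M$ into the direct sum of the subspaces $\M_\lam=[e_\lam X_{|\lam|}]\cong W_\lam^*\ot U_\lam$. We call a subspace \emph{invariant} if it is a sum of some of the $\M_\lam$. For a partition $\kappa$ put
\[
I_\kappa=\bigoplus_{\lam\supset\kappa}\M_\lam .
\]
This is the space denoted by $I(\langle\kappa\rangle)$ in \cite{H3}.

\begin{lem}\label{ideal}
For $a\in\HH_n$, the space $[aX_n]$ is the sum of those $\M_\lam$ for which $e_\lam a\ne0$. Products of invariant subspaces are invariant, and $\M_\kappa\M=\M\M_\kappa=I_\kappa$.
\end{lem}

\begin{proof}
Since $[hah'f]=[ah'fh]$, we have $[aX_n]=[\HH_na\HH_nX_n]$. The ideal $\HH_na\HH_n$ is the sum of the blocks with $e_\lam a\neq0$, which gives the first claim. The others follow from it and \ref{hecke}(a), because $[aX_m][bX_n]=[(a\ot b)X_{m+n}]$.
\end{proof}

\subsection{The Matrix Bialgebra and Its Hopf Envelope}
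The algebra $\E=\E_R:=\M_{RR}$ is generated by the entries $z^i_j=[x_j\xi^i]$ of a matrix $Z$, the upper index being the row index. It is a bialgebra, with coproduct $z^i_j\mapsto\sum_kz^i_k\ot z^k_j$ and counit $[f]\mapsto\tr f$. The counit is non-zero on each non-zero $\E_\lam$. Hence a product of non-zero invariant subspaces of $\E$ is non-zero.

The coaction of $\E$ on $V^n$ has the matrix $Z_{(n)}=Z_1\cdots Z_n$. Its entries are the classes of the matrix units of $\End V^n$.

\begin{lem}\label{schur}
The maps $f:V^m\to V^n$ with $Z_{(n)}f=fZ_{(m)}$ over $\E$ form the space $\rho_n(\HH_n)$ if $m=n$, and the zero space otherwise.
\end{lem}

\begin{proof}
If $m\ne n$, both sides vanish for reasons of degree, and the counit gives $f=0$. Let $m=n$. The relations of $\E$ say that $\rho_n(\HH_n)$ commutes with $Z_{(n)}$. Conversely, each $A\in\End_{\HH_n}V^n$ defines a functional $[g]\mapsto\tr(gA)$ on $\E_n$, which takes $Z_{(n)}$ to $A$. So $f$ commutes with all such $A$. Thus $f\in\rho_n(\HH_n)$ by the double centralizer theorem for semisimple algebras.
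\end{proof}

Let $\Hb=\Hb_R$ be the Hopf envelope of $\E$, that is, the universal Hopf algebra receiving a bialgebra morphism from $\E$. We use its usual presentation (\cite{FRT}, \cite[Theorem 2.1.1]{H1}):

\begin{quote}
\emph{If $R^\#$ is invertible, then $\Hb$ is the algebra obtained from $\E$ by adjoining the entries of a two-sided inverse of the matrix $Z$.}
\end{quote}
This holds for any invertible solution $R$ of the braid equation with $R^\#$ invertible. It does not imply that $\E\to\Hb$ is injective; see Section \ref{ex}.

\section{The Birank of a Hecke Operator}\label{birank}

Let $R$ be a Hecke operator. Put $h_n=\dim V_{(n)}$ for $n\ge0$ and $h_n=0$ for $n<0$. Then $P(t)=\sum h_nt^n$ is the Poincar\'e series of the quantum symmetric algebra, the quotient of the tensor algebra on $V$ by the image of $R-q$.

By Frobenius reciprocity and \ref{hecke}(a), the assignment $s_\lam\mapsto\dim V_\lam$ is a ring homomorphism. The Jacobi--Trudi formula \cite[I.3]{Mac} therefore gives
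\begin{equation}\label{JT}
\dim V_\lam=\det(h_{\lam_i-i+j})_{1\le i,j\le\ell}
\end{equation}
for any $\ell$ not less than the length of $\lam$. Also, if $e_\kappa$ acts by zero then so does $e_\kappa\ot1$. Hence
\begin{equation}\label{up}
V_\kappa=0\ \text{ and }\ \lam\supset\kappa\quad\Longrightarrow\quad V_\lam=0 .
\end{equation}

Some $V_\kappa$ is zero, so $\det(h_{i+j})_{0\le i,j\le m}=\pm\dim V_{(m^{m+1})}$ vanishes for all large $m$. By Kronecker's criterion \cite[Chapter I]{Sa}, this is equivalent to the rationality of $P$. Write $P=F/G$ with coprime polynomials $F=\sum F_mt^m$ and $G=\sum G_mt^m$, where $G_0=1$. The pair $(r,s)=(\deg G,\deg F)$ is the \emph{birank} of $R$.

\begin{thm}\label{hook}
We have $V_\lam=0$ if and only if $\lam_{r+1}>s$, that is, if and only if $\lam$ contains the rectangle $((s+1)^{r+1})$.
\end{thm}

\begin{proof}
In \eqref{JT}, for $j=\ell,\ell-1,\dots,r+1$ in turn, add $G_a$ times column $j-a$ to column $j$, for $1\le a\le r$. Since $GP=F$, the entries in the columns $j>r$ become $F_{\lam_i-i+j}$. If $\lam_{r+1}>s$, the first $r+1$ rows are now supported in the first $r$ columns. So $V_\lam=0$.

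Every other partition is contained in $\lam=((s+k)^r,s^k)$ for some $k\geq1$. By \eqref{up}, it suffices to show that $V_\lam\ne0$ for these $\lam$. Take $\ell=r+k$. The new matrix is block triangular, and its lower right block is triangular with diagonal entries $F_s\ne0$. Hence
\[
\dim V_\lam=F_s^k\,\det(h_{s+k-i+j})_{1\le i,j\le r}.
\]
Suppose that the rows of the last matrix satisfy a linear relation with coefficients $u_1,\dots,u_r$, and put $u=\sum u_it^{i-1}$. Then the coefficients of $t^m$ in $uP$ vanish for the $r$ consecutive values $s+k\le m<s+k+r$. As $G\cdot uP=uF$ has degree less than $r+s$, all later coefficients vanish as well. So $uP$ is a polynomial, and $G$ divides $u$. Since $\deg u<r$, this forces $u=0$.
\end{proof}

\section{The Embedding of $\E$ into Its Hopf Envelope}\label{emb}

In this section $R$ is a Hecke symmetry, $X_n=\End V^n$, and ideals are two-sided.

\begin{thm}\label{embed}
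The canonical map $\E\to\Hb$ is injective.
\end{thm}

Classically one inverts $Z$ by inverting its determinant, which is not a zero divisor. The next two lemmas provide an ideal that plays the same role. They are proved after the theorem.

\begin{lem}[Cramer's rule]\label{cramer}
There is a non-zero invariant ideal $I\subset\E$ such that, for each $c\in I$, there are $d\times d$ matrices $D,D'$ over $\E$ with $DZ=ZD'=c\cdot1$.
\end{lem}

\begin{lem}\label{ann}
Let $I$ be any non-zero invariant ideal of $\E$, and let $x\in\E$. If $Ix=0$ or $xI=0$, then $x=0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{embed}]
Take $I$ as in Lemma \ref{cramer}, and let $Z$ act on columns $y\in\E^{\oplus d}$. If $Zy=0$, then $cy=DZy=0$ for all $c\in I$, so $y=0$ by Lemma \ref{ann}. Moreover, the identity $cy=Z(D'y)$ shows that every column over $I^{m+1}$ is $Z$ times a column over $I^m$.

Consider the sequences $(y_k)$ in $\E$ such that, for each $m$, almost all $y_k$ lie in $I^m$. Let $Q$ be the left $\E$-module of these sequences, modulo those with almost all terms zero. By the preceding paragraph, $Z$ acts bijectively on $Q^{\oplus d}$. So the action of $\E$ on $Q$ factors through $\Hb$. This action is faithful: for $x\ne0$, Lemma \ref{ann} applied to the ideals $I^k$ gives $y_k\in I^k$ with $xy_k\ne0$ for every $k$.
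\end{proof}

\subsection{Proof of Lemma \ref{cramer}}
Choose $N\ge1$ such that $\rho_N$ is injective and $\rho_{N+1}$ is not. By \ref{hecke}(c), a non-zero element of $\Ker\rho_{N+1}$ has the form
\[
\sum_{j=k}^{N+1}\tau_j\cdots\tau_Na_j,\qquad a_j\in\HH_N,\quad a:=a_k\ne0 .
\]
Multiply it on the left by $\tau_1\cdots\tau_{k-1}$. The first term becomes $\beta a$, where $\beta=\tau_1\cdots\tau_N$. In the other terms, $\tau_j\cdots\tau_N$ lies in $1\ot\HH_N$ and commutes with the new factor. We obtain an identity on $V^{N+1}$,
\begin{equation}\label{rel}
\beta(a\ot1)=\sum_p(1\ot b'_p)(b_p\ot1),\qquad b_p,b'_p\in\HH_N .
\end{equation}

We now contract \eqref{rel} with $x_j$ in the last input and with $\xi^i$ in the first output. Put
\[
\iota_j=1\ot x_j:V^{N-1}\to V^N,\qquad \pi^i=\xi^i\ot1:V^N\to V^{N-1},
\]
and let $L^i_j=(\xi^i\ot1)\beta(1\ot x_j)\in X_N$. The $L^i_j$ commute with $\HH_N$ by \ref{hecke}(c), and the result of the contraction is
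\begin{equation}\label{contr}
aL^i_j=L^i_ja=\sum_pb'_p\,\iota_j\pi^i\,b_p .
\end{equation}
The map $V^*\ot V^N\to V^N\ot V^*$, $\xi^i\ot v\mapsto\sum_jL^i_jv\ot\xi^j$, is the composite of $N$ copies of $R^\#$, which move $V^*$ to the right one step at a time. It is therefore invertible, so there are $Y^j_k\in X_N$ with
\[
\sum_iL^i_jY^k_i=\delta^k_j,\qquad \sum_jY^j_kL^i_j=\delta^i_k .
\]

Let $c=[af]=[fa]$ with $f\in X_N$. Using \eqref{contr} and the rule $[hg]=[gh]$, we get
\begin{align*}
\delta^k_j\,c&=\sum_i[aL^i_jY^k_if]=[\iota_jg^k],& g^k&=\sum_{i,p}\pi^ib_pY^k_ifb'_p,\\
\delta^i_k\,c&=\sum_j[fY^j_kL^i_ja]=[g_k\pi^i],& g_k&=\sum_{j,p}b_pfY^j_kb'_p\iota_j .
\end{align*}
Now $\iota_jg^k=\sum_lg^k\iota_l\ot x_j\xi^l$ and $g_k\pi^i=\sum_lx_l\xi^i\ot\pi^lg_k$. Hence
\[
\delta^k_j\,c=\sum_l[g^k\iota_l]\,z^l_j,\qquad \delta^i_k\,c=\sum_lz^i_l\,[\pi^lg_k].
\]
This is the required property for the elements of $C=[aX_N]$. The space $C$ is non-zero, since $\rho_N(a)\ne0$ gives an $f$ with $\tr(af)\neq0$. By Lemma \ref{ideal}, $I:=\E C=C\E$ is an invariant ideal. The existence of $D$ passes from $C$ to $\E C$, and that of $D'$ passes from $C$ to $C\E$.\qed

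\subsection{Proof of Lemma \ref{ann}}
The idea is to differentiate the equation $Ix=0$ until $x$ becomes a constant.

\smallskip
\noindent\emph{The derivative.} On $X_n=X_1^{\ot n}$ define
\[
\sigma_i(f)=q^{-1}\tau_if\tau_i,\qquad \Psi_n(f)=\sum_{w\in\Ss_n}q^{-l(w)}\tau_wf\tau_{w^{-1}} .
\]
The operator $\sigma_i$ involves only the factors $i$ and $i+1$. By \ref{hecke}(b), we have $\Psi_n(hf)=\Psi_n(fh)$ for $h\in\HH_n$, and
\[
[\Psi_nf]=\sum_\lam c_\lam\dim\Sp^\lam\cdot[e_\lam f].
\]
Thus $\Psi_nf=0$ if and only if $[f]=0$. (This is the fact behind the second realization in \cite{H3}.) By \ref{hecke}(c),
\[
\Psi_n=(\Psi_{n-1}\ot1)\,\partial,\qquad\text{where}\quad\partial=\sum_{k=1}^n\sigma_{n-1}\cdots\sigma_k .
\]
So $\partial$ induces an \emph{injective} map $\E_n\to\E_{n-1}\ot\E_1$ for $n\ge1$. We put $\partial=0$ on $\E_0$. Fix a basis $(z_\alpha)$ of $\E_1$, and regard $\partial x=\sum_\alpha(\partial x)_\alpha\ot z_\alpha$ as a row vector over $\E$.

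\smallskip
\noindent\emph{The Leibniz rule.} The operator $\sigma_n\cdots\sigma_1$ is $f\mapsto q^{-n}\bar\beta f\beta$. By \ref{hecke}(c), it is an isomorphism of $\HH_n$-bimodules $X_1\ot X_n\to X_n\ot X_1$. It therefore induces bijections $\E_1\ot\E_\lam\to\E_\lam\ot\E_1$. We write them as
\[
z_\alpha\ot x\longmapsto\sum_\gamma\phi(x)_{\alpha\gamma}\ot z_\gamma ,
\]
which defines a square matrix $\phi(x)$ over $\E$ for each $x\in\E$. Their surjectivity means that the rows of the matrices $\phi(y)$, $y\in I$, span all rows with entries in $I$. Moreover,
\[
\phi(yx)=\phi(y)\phi(x),\qquad \partial(yx)=y\,\partial(x)+\partial(y)\,\phi(x).
\]
The first formula holds because a factor is moved past $y$ and then past $x$. The second is obtained by splitting the sum defining $\partial$ into the terms with $k>\deg y$ and those with $k\le\deg y$.

\smallskip
\noindent\emph{The induction.} Let $Ix=0$. We may assume that $x$ is homogeneous, and we argue by induction on its degree, for all $I$ at once. The case of degree $0$ is clear. For $y\in I$ we have $\phi(y)\phi(x)=\phi(yx)=0$, so $I\phi(x)=0$. Hence, for $y,y'\in I$,
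\[
y'y\,\partial(x)=y'\,\partial(yx)-y'\,\partial(y)\,\phi(x)=0 .
\]
As $I^2$ is a non-zero invariant ideal, the induction hypothesis gives $\partial x=0$. Thus $x=0$.

Finally, let $\hat R$ be the conjugate of $R$ by the flip; it is again a Hecke operator. Reversing the tensor factors gives an anti-isomorphism $\E_R\to\E_{\hat R}$ that preserves invariant subspaces. The argument above applies to every Hecke operator, so the case $xI=0$ follows.\qed

\section{Invariant Theory}\label{inv}

Let $S,R,T$ be Hecke operators on $U,V,W$, where $R$ is a Hecke symmetry. For an $\HH_n$-$\HH_m$-bimodule $B$ put
\[
\FF_{nm}(B)=(W^n)^*\ot_{\HH_n}B\ot_{\HH_m}U^m .
\]
These functors are exact, because the Hecke algebras are semisimple. By \eqref{tensor} and the identification $V^n\ot(V^m)^*=\Hom(V^m,V^n)$,
\[
\M_{TS}=\bigoplus_n\FF_{nn}(\HH_n),\qquad
\M_{TR}\ot\M_{RS}=\bigoplus_{n,m}\FF_{nm}\bigl(\Hom(V^m,V^n)\bigr).
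\]

The algebra morphism $\mu^*:\M_{TS}\to\M_{TR}\ot\M_{RS}$ sends the generating matrix of $\M_{TS}$ to the product of the generating matrices of the two factors. In other words, it sends $\eta\ot u\in W^*\ot U$ to $\sum_j(\eta\ot x_j)\ot(\xi^j\ot u)$. In degree $n$ it thus inserts the identity of $V^n$ between $(W^n)^*$ and $U^n$, that is,
\begin{equation}\label{mu}
\mu^*=\bigoplus_n\FF_{nn}(\rho_n).
\end{equation}

The Hopf algebra $\Hb$ coacts on $\M_{TR}$ through the comodules $V^n$, and on $\M_{RS}$ through the dual comodules $(V^m)^*$. The tensor product of these coactions is obtained by applying $\FF_{nm}$ to the bimodule maps
\[
\delta:\Hom(V^m,V^n)\to\Hom(V^m,V^n)\ot\Hb,\qquad \delta(f)=Z_{(n)}\,f\,Z_{(m)}^{-1}.
\]

\begin{thm}[Hai \cite{H3}]\label{main}
Let $S,T$ be Hecke operators and let $R$ be a Hecke symmetry of birank $(r,s)$, all with the parameter $q$. Put $\kappa=((s+1)^{r+1})$.
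\begin{enumerate}
\item The space of $\Hb_R$-coinvariants in $\M_{TR}\ot\M_{RS}$ is the image of $\mu^*$.
\item The kernel of $\mu^*$ is $I_\kappa=\bigoplus_{\lam\supset\kappa}\M_\lam$. It is the ideal of $\M_{TS}$ generated by $\M_\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
The kernel of $f\mapsto\delta(f)-f\ot1$ consists of the $f$ with $Z_{(n)}f=fZ_{(m)}$ over $\Hb$. By Theorem \ref{embed} this is the same as equality over $\E$. By Lemma \ref{schur}, the kernel is therefore $\rho_n(\HH_n)$ if $m=n$, and zero otherwise. Since $\FF_{nm}$ is exact, the coinvariants form the space $\bigoplus_n\FF_{nn}(\rho_n(\HH_n))$. By \eqref{mu}, this is the image of $\mu^*$.

Again by exactness, $\Ker\mu^*=\bigoplus_n\FF_{nn}(\Ker\rho_n)$. We have $\FF_{nn}(e_\lam\HH_n)=\M_\lam$, so \eqref{kerrho} and Theorem \ref{hook} give $\Ker\mu^*=I_\kappa$. The last assertion is Lemma \ref{ideal}.
\end{proof}

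\noindent\emph{Remark 1.} In the arXiv version of \cite{H3}, the statement names the birank of $S$ and writes the rectangle as $((r+1)^{s+1})$. These are misprints, as the proof and the supergroup example there show.

\smallskip
\noindent\emph{Remark 2.} The second version of the theorem in \cite{H3} is a consequence. There $\M_{RS}$ is replaced by $\M_{\hat RS}$, and $\Hb$ coacts through the tensor powers of $V^*$. The morphism $\mu^*_{\mathsf m}$ replacing $\mu^*$ is defined by moving the factors $V^*$ past the factors $V$ with $(R^{-1})^\#$. Reversal of the factors identifies the comodule $(V^*)^{\ot n}$ with $(V^n)^*$, and it turns the action of $\tau_i$ into that of $\tau_{n-i}$. After this identification, $\mu^*_{\mathsf m}$ inserts the operator
\[
\tau_1^{-1}(\tau_2^{-1}\tau_1^{-1})\cdots(\tau_{n-1}^{-1}\cdots\tau_1^{-1})=\tau_{w_0}^{-1}
\]
instead of the identity of $V^n$, where $w_0$ is the longest permutation. Since $\tau_{n-i}\tau_{w_0}=\tau_{w_0}\tau_i$, the rule $\xi\ot u\mapsto\xi\tau_{w_0}\ot u$ is an isomorphism of comodules $\M_{\hat RS}\to\M_{RS}$. It carries $\mu^*_{\mathsf m}$ to $\mu^*$, so both assertions hold for $\mu^*_{\mathsf m}$.

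\section{Examples}\label{ex}

If $R$ is the flip on $\bK^d$, then in the proof of Lemma \ref{cramer} we have $N=d$ and $I=(\det Z)$. For $c=\det Z$, the matrix $D$ is the adjugate of $Z$.

For the Drinfeld--Jimbo operator on $\bK^d$ we have $P(t)=(1-t)^{-d}$. So $\Ker\mu^*$ is generated by $\M_{(1^{d+1})}$. When $S$ and $T$ are also standard, this space is spanned by the quantum minors of order $d+1$; compare \cite{GL,H3}. For the standard operator of $GL_q(r|s)$ we have $P(t)=(1+t)^s(1-t)^{-r}$, and the birank is $(r,s)$.

The Hecke relation cannot be dropped from Theorem \ref{embed}. On $\bK^2$, let $R$ multiply $x_1\ot x_1$ by $2$ and act as the flip on the other three basis tensors. Then $R$ satisfies the braid equation and $R^\#$ is invertible. The relations $RZ_1Z_2=Z_1Z_2R$ give $z^1_2z^1_j=0$ for $j=1,2$. Hence $z^1_2$ becomes zero once $Z$ is inverted. See \cite[Section 3.6]{FG} for other examples of this failure.

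\end{document}
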